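\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{SA}[theorem]{Standing Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Absolute Continuity of Semimartingales at a Fixed Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{absolute continuity of laws, semimartingale, Girsanov's theorem, Marcinkiewicz integral, Krylov's estimate, stochastic Volterra equation, stochastic heat equation}

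\begin{abstract}
We give a pathwise condition under which the value of a multidimensional semimartingale at a fixed time has a Lebesgue density. Besides non-degeneracy, it asks that a Marcinkiewicz integral of the second characteristic and an integral of the remaining part of the process are finite. No moment, Markov, uniqueness or continuity assumption is made. The main tool is a Girsanov-type theorem for terminal values which tolerates a change of the second characteristic. For continuous semimartingales the integrals are finite at almost every time, so that Krylov's absolute continuity theorem is a special case. For path-dependent diffusions we show that the square Dini condition is the exact condition on a modulus of continuity which forces densities. Finally, we prove Krylov's $L^p$-estimate for stochastic Volterra integrals and for the stochastic heat equation with arbitrary bounded, uniformly elliptic volatility, and we deduce weak existence for merely measurable diffusion coefficients.
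\end{abstract}

\maketitle

\section{Introduction}

Jacod and M\'emin \cite{JM} and Kabanov, Liptser and Shiryaev \cite{KLS} characterized the absolute continuity of two laws of semimartingales by the pathwise finiteness of a Hellinger-type process, which is computed from the characteristics. Criens and Glau \cite{CG} weakened the uniqueness assumption behind this result and allowed explosion. The theory concerns the $\sigma$-field generated by the whole path. It ends as soon as the second characteristics differ, because the quadratic variation then separates the laws. On the $\sigma$-field generated by a single value $X_T$, laws with different second characteristics can very well be equivalent. With the Wiener measure as reference, the question becomes whether $X_T$ has a density. To our knowledge, no pathwise criterion of Hellinger type has been available for it.

We prove such a criterion. Let $X$ be any $\R^d$-valued semimartingale, let $C$ be its second characteristic and let $A = X - X^c$ collect its drift and its jumps. Set
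\begin{equation}\label{eq:HT}
H_T = \int_0^{T/2} \left( \frac{\|C_T - 2C_{T-h} + C_{T-2h}\|^2}{h^3} + \frac{|A_T - A_{T-h}|^2}{h^2}\right) dh .
\end{equation}
Theorem \ref{theo:main2} states that \emph{$X_T$ is absolutely continuous on the event where $H_T$ is finite and $C$ grows at a non-degenerate rate just before $T$}. The first term in \eqref{eq:HT} is a one-sided version of the classical Marcinkiewicz integral. It sees only averages of the volatility, which may therefore be nowhere continuous.

The main tool, Theorem \ref{theo:main1}, is a Girsanov-type theorem for terminal values. An observer announces Gaussian forecasts for the terminal value and revises them once on each scale. We show that the terminal value has a density if the revisions are \emph{square} summable in the Hellinger distance. The proof turns the revisions into a drift of finite energy by means of a Kalman filter.

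Two separate lines of research deal with densities under weak regularity. The first starts from Krylov's estimate \cite{Kr}, which rests on convex geometry. It needs no regularity of the volatility, but it gives a density only at almost every time, and Fabes and Kenig \cite{FK} showed that exceptional times occur even for continuous coefficients. The second line, initiated by Fournier and Printems \cite{FP}, treats a prescribed time by freezing the volatility in a last Euler step. It requires H\"older continuity \cite{FP,DR,DF,Ro} or, in the work of Bally and Caramellino \cite{BC}, a modulus of continuity $(\log 1/r)^{-\gamma}$ with $\gamma>2$. In Section \ref{sec:lit} we obtain absolute continuity results of both types from the finiteness of $H_T$.

We give two further applications. First, we determine all moduli of continuity $\omega$ for which uniformly elliptic, possibly path-dependent, diffusions have densities at every time. They are those with $\int_0^1 \omega^2(r)\,dr/r<\infty$. On the logarithmic scale, the exact range is thus $\gamma > 1/2$. Second, our proof uses no equation for the process, and it therefore carries Krylov's estimate beyond semimartingales. We establish it for Volterra integrals with any Hurst index and for the stochastic heat equation. It follows that the corresponding equations have weak solutions for all bounded, measurable and uniformly elliptic coefficients. The existence and density results we know for these equations \cite{ACLP,Fr,FP,Gy,Han} require the diffusion coefficient to be at least continuous.

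Several ideas are borrowed. For a deterministic reference covariance, Eldan, Mikulincer and Zhai \cite{EMZ} bound the relative entropy of a terminal value by moving the error in the volatility into a later drift. This is the closest predecessor of Theorem \ref{theo:main1}, and it is akin to the time-shifted Girsanov argument of Mattingly and Suidan \cite{MS}. In our setting the covariance is not known in advance, need not converge, and has to be learned on every scale. Our density process is a Gaussian mixture of stochastic exponentials, as in the method of Robbins and Siegmund \cite{RS} and in Eldan's stochastic localization \cite{El}. Square function conditions are classical for elliptic measures \cite{FJK,FKP}, and a square Dini threshold was recently found for the boundedness of non-local operators \cite{DJK}. For recent progress on the path-level problem of \cite{CG} we refer to \cite{BX}.

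Section \ref{sec:gir} contains the theorem on terminal values and Section \ref{sec:fixed} the criterion for semimartingales. We compare them with the literature in Section \ref{sec:lit}. The two applications are given in Sections \ref{sec:dini} and \ref{sec:krylov}.

We use the terminology of \cite{JS} and work on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},P)$ with the usual conditions. The symbols $|\cdot|$ and $\|\cdot\|$ denote the Euclidean norm and the operator norm, and symmetric matrices are ordered as quadratic forms. A random vector $\xi$ is called \emph{absolutely continuous on an event $G$} if $P(G\cap\{\xi\in N\})=0$ for every Borel set $N$ of Lebesgue measure zero. Constants denoted by $K$ may change from line to line. Each standing assumption is local to its section.

\section{A Girsanov Theorem for Terminal Values}\label{sec:gir}

\begin{SA}
The process $M$ is an $\R^d$-valued continuous local martingale with matrix-valued quadratic variation $C$, and $\tau_0<\tau_1<\cdots$ are finite stopping times. For each $k\ge0$, the random vector $Y_k$ and the positive definite random matrix $\G_k$ are $\F_{\tau_k}$-measurable.
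\end{SA}

We think of the normal distribution $\mathcal N(Y_k,\G_k)$ as the forecast, made at time $\tau_k$, for
$Y_\infty=\lim_{k\to\infty}Y_k$. Where this limit does not exist, we set $f(Y_\infty)=0$ for every function $f$. Updating the previous forecast with the observed increments of $M$ and $C$ leads to
\[
\tY_k = Y_{k-1}+M_{\tau_k}-M_{\tau_{k-1}},\qquad \tG_k=\G_{k-1}-(C_{\tau_k}-C_{\tau_{k-1}}),\qquad k\ge1 .
\]
The revision from $(\tY_k,\tG_k)$ to $(Y_k,\G_k)$ is measured by
\[
\eps_k=\big\|\G_k^{-1/2}(\G_k-\tG_k)\G_k^{-1/2}\big\|,\qquad \delta_k=\big|\G_k^{-1/2}(Y_k-\tY_k)\big|,\qquad H=\sum_{k=1}^\infty(\eps_k^2+\delta_k^2).
\]
When $\eps_k^2+\delta_k^2$ is small, it is comparable to the squared Hellinger distance of the two normal distributions.

The forecasts should be revised about once per scale. For $\theta\in(0,1/2]$, let $\Omega_\theta$ be the event that for all $0\le j<k$
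\begin{equation}\label{eq:reg}
\theta\G_{k-1}\le\tG_k\le(1-\theta)\G_{k-1},\qquad \theta\G_{k-1}\le\G_k\le\theta^{-1}(1-\theta)^{k-j}\G_j .
\end{equation}
Finally, $\gamma=E[\mathcal N(Y_0,\G_0)]$ denotes the mean of the initial forecast. It is an absolutely continuous probability measure on $\R^d$.

\begin{theorem}\label{theo:main1}
Let $\theta\in(0,1/2]$ and $\Omega^*=\Omega_\theta\cap\{H<\infty\}$.
\begin{enumerate}
\item[\textup{(a)}] Almost surely on $\Omega^*$ the limit $Y_\infty$ exists. There is a random variable $Z_\infty$, a.s.\ positive on $\Omega^*$, such that for all Borel functions $f\ge0$
\[
E\big[\1_{\Omega^*}Z_\infty f(Y_\infty)\big]\le\int f\,d\gamma .
\]
\item[\textup{(b)}] There are constants $p>1$ and $K>0$, depending only on $d$ and $\theta$, such that for all Borel functions $f\ge0$
\[
E\big[\1_{\Omega^*}e^{-KH}f(Y_\infty)\big]\le\|f\|_{L^p(\gamma)} .
\]
\item[\textup{(c)}] The limit $Y_\infty$ exists a.s., and is absolutely continuous, on the event where $H<\infty$ and the eigenvalues of $\G_{k-1}^{-1/2}\G_k\G_{k-1}^{-1/2}$ stay in a compact subset of $(0,1)$ for all large $k$.
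\end{enumerate}
\end{theorem}

Part (a) is a Girsanov formula on a random set, part (b) is its quantitative form, and part (c) is the version needed for qualitative statements. In (b), the exponent $p$ may be enlarged at will.

\begin{remark}
If $P(\Omega_\theta)=1$, then (b) with $f=e^{g/p}$ and Jensen's inequality show that the relative entropy of the law of $Y_\infty$ with respect to $\gamma$ is at most $pK\,E[H]$. Comparing successive forecasts by the triangle inequality would lead to $\sum_k(\eps_k+\delta_k)$ in place of $H$. All results below depend on gaining the square.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:main1}]
In this proof $K$ depends only on $d$ and $\theta$.

\emph{Step 1: A reduction.} Let $\sigma_k$ be the minimum of $\tau_{k+1}$ and the first time $t\ge\tau_k$ at which $\|\G_k^{-1/2}(C_t-C_{\tau_k})\G_k^{-1/2}\|$ reaches $1-\theta/2$. On $\Omega_\theta$ we have $\sigma_k=\tau_{k+1}$ for all $k$. Replacing $M$ by $\int\sum_k\1_{(\tau_k,\sigma_k]}\,dM$ therefore changes neither $\tY_k$ nor $\tG_k$ on $\Omega_\theta$. For (a) and (b) we may thus assume that everywhere
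\begin{equation}\label{eq:red}
C_{\tau_{k+1}}-C_{\tau_k}\le(1-\theta/2)\G_k,\qquad k\ge0 .
\end{equation}
Set
\[
\xi_k=\sup_{\tau_k\le t\le\tau_{k+1}}\big|\G_k^{-1/2}(M_t-M_{\tau_k})\big| .
\]
By \eqref{eq:red}, each coordinate of the martingale inside the norm has quadratic variation at most one. The exponential martingale inequality gives $P(\xi_k>x\,|\,\F_{\tau_k})\le2d\,e^{-x^2/(2d)}$. Hence there is a $\kappa=\kappa(d)>0$ such that
\begin{equation}\label{eq:subg}
E\big[e^{\kappa\xi_k^2}\,\big|\,\F_{\tau_k}\big]\le e .
\end{equation}
In particular, a.s.\ $\xi_k\le k$ for large $k$. On $\Omega^*$ the norms $\|\G_k\|$ decay geometrically and $(\delta_k)$ is bounded. Since $|Y_{k+1}-Y_k|\le\|\G_k\|^{1/2}\xi_k+\|\G_{k+1}\|^{1/2}\delta_{k+1}$, the limit $Y_\infty$ exists a.s.\ on $\Omega^*$.

\emph{Step 2: The density process.} For $t\in(\tau_k,\tau_{k+1}]$ set
\[
\hY_t=Y_k+M_t-M_{\tau_k},\qquad G_t=(\G_k-C_t+C_{\tau_k})^{-1}.
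\]
By \eqref{eq:red}, these left-continuous adapted processes are well defined and pathwise bounded on each interval $(\tau_0,\tau_n]$. We define continuous processes by
\begin{gather*}
\Lambda_t=\G_0^{-1}+\int_{\tau_0}^tG\,dC\,G,\qquad \Sigma_t=\Lambda_t^{-1},\qquad
m_t=\Sigma_t\Big(\G_0^{-1}Y_0+\int_{\tau_0}^tG\,dM+\int_{\tau_0}^td\Lambda\,\hY\Big),\\
N_t=\int_{\tau_0}^t(m-\hY)^{\top}G\,dM,\qquad Z_t=\exp\big(N_t-\tfrac12\langle N\rangle_t\big).
\end{gather*}
The pair $(m,\Sigma)$ has the form of a Kalman--Bucy filter for a constant signal. From $\Lambda\,dm=G\,dM-d\Lambda\,(m-\hY)$ we obtain
\[
d\langle m\rangle=\Sigma\,d\Lambda\,\Sigma=-d\Sigma,\qquad dm+d\langle m,N\rangle=\Sigma G\,dM .
\]
Let $f\ge0$ be bounded and continuous, and set $F(x,S)=\int f\,d\mathcal N(x,S)$. This function is smooth for positive definite $S$, and its derivative in $S$ is $\frac12\nabla_x^2F$. By It\^o's formula, $dF(m,\Sigma)=\nabla_xF\cdot dm$, and consequently
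\[
d\big(ZF(m,\Sigma)\big)=F\,dZ+Z\,\nabla_xF\cdot\Sigma G\,dM .
\]
Thus $ZF(m,\Sigma)$, stopped at $\tau_n$, is a non-negative local martingale starting at time $\tau_0$ in $F(Y_0,\G_0)$. We conclude that
\begin{equation}\label{eq:super}
E\big[Z_{\tau_n}F(m_{\tau_n},\Sigma_{\tau_n})\big]\le\int f\,d\gamma,\qquad n\ge0 .
\end{equation}

\emph{Step 3: The energy.} We estimate $J=\lim_n\langle N\rangle_{\tau_n}$. On $(\tau_k,\tau_{k+1}]$ we have $dG=G\,dC\,G=d\Lambda$, and $G$ moves from $\G_k^{-1}$ to $\tG_{k+1}^{-1}$. Hence, on this interval, $\Lambda-G$ equals the constant matrix
\[
D_k=\Lambda_{\tau_k}-\G_k^{-1}=\sum_{j=1}^k\big(\tG_j^{-1}-\G_j^{-1}\big).
\]
The process $R=\Lambda(m-\hY)$ starts at zero and satisfies $dR=(G-\Lambda)\,dM$ on each of these intervals. Immediately after $\tau_k$, $k\geq 1$, it jumps by $-\Lambda_{\tau_k}(Y_k-\tY_k)$. Therefore, for $t\in(\tau_k,\tau_{k+1}]$,
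\begin{equation}\label{eq:R}
R_t=-\sum_{j=1}^kD_j\big(M_{t\wedge\tau_{j+1}}-M_{\tau_j}\big)-\sum_{j=1}^k\Lambda_{\tau_j}(Y_j-\tY_j).
\end{equation}

For the rest of this step we argue on $\Omega_\theta$, and we set $\rho=(1-\theta)^{1/2}$. By \eqref{eq:reg},
\[
\|\G_k^{1/2}\G_j^{-1/2}\|\le K\rho^{k-j}\quad(j\le k),\qquad \theta^2\G_k\le\tG_k\le\theta^{-1}\G_k .
\]
The second relation gives $\eps_k\le K$ and $\|\G_k^{1/2}(\tG_k^{-1}-\G_k^{-1})\G_k^{1/2}\|\le K\eps_k$. With the first relation we get
\[
e_k:=\|\G_k^{1/2}D_k\G_k^{1/2}\|\le K\sum_{j=1}^k\rho^{2(k-j)}\eps_j .
\]
By Young's convolution inequality,
\begin{equation}\label{eq:e}
e_k\le K,\qquad \sum_ke_k^2\le KH .
\end{equation}
In particular, $\Lambda_{\tau_k}\le K\G_k^{-1}$. Conversely, $\Lambda_{\tau_0}=\G_0^{-1}$, and for $k\ge1$
\[
\Lambda_{\tau_k}\ge\Lambda_{\tau_k}-\Lambda_{\tau_{k-1}}=\tG_k^{-1}-\G_{k-1}^{-1}\ge\theta\tG_k^{-1}\ge\theta^2\G_k^{-1}.
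\]
As $\Lambda$ is increasing and $\G_{k+1}\ge\theta\G_k$, it follows that
\begin{equation}\label{eq:Lambda}
K^{-1}\G_k^{-1}\le\Lambda_t\le K\G_k^{-1},\qquad \tau_k\le t\le\tau_{k+1}.
\end{equation}
We write $\G_k^{-1/2}(m-\hY)=(\G_k^{-1/2}\Sigma\G_k^{-1/2})\,\G_k^{1/2}R$. Then \eqref{eq:R} and \eqref{eq:Lambda} yield
\[
r_k:=\sup_{\tau_k<t\le\tau_{k+1}}\big|\G_k^{-1/2}(m_t-\hY_t)\big|\le K\sum_{j=1}^k\rho^{k-j}(e_j\xi_j+\delta_j).
\]
Moreover,
\[
\langle N\rangle_{\tau_{k+1}}-\langle N\rangle_{\tau_k}=\int_{\tau_k}^{\tau_{k+1}}(m-\hY)^\top d\Lambda\,(m-\hY)\le r_k^2\,\tr\big(\G_k^{1/2}\Lambda_{\tau_{k+1}}\G_k^{1/2}\big)\le Kr_k^2 .
\]
Set $S=\sum_j(e_j\wedge1)^2\xi_j^2$. Young's inequality and \eqref{eq:e} give a constant $K_0=K_0(d,\theta)$ such that
\begin{equation}\label{eq:J}
J+\sum_kr_k^2\le K_0(S+H)\qquad\text{on }\Omega_\theta .
\end{equation}

\emph{Step 4: Proof of \textup{(a)}.} The variable $e_j$ is defined on all of $\Omega$ and is $\F_{\tau_j}$-measurable. By \eqref{eq:subg} and Jensen's inequality,
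\[
U_n=\exp\Big(\sum_{j<n}(e_j\wedge1)^2(\kappa\xi_j^2-1)\Big)
\]
is a supermartingale with respect to $(\F_{\tau_n})$. Its limit $U$ satisfies $E[U]\le1$, and by \eqref{eq:e}
\begin{equation}\label{eq:S}
e^{\kappa S}\le Ue^{KH}\qquad\text{on }\Omega^* .
\end{equation}
So a.s.\ on $\Omega^*$ we have $S<\infty$ and, by \eqref{eq:J}, $J<\infty$. Consequently, $Z_{\tau_n}$ converges a.s.\ on $\Omega^*$ to a positive limit $Z_\infty$. On the same event, $\Sigma_{\tau_n}\le K\G_n\to0$ and $|m_{\tau_n}-Y_n|\le\|\G_n\|^{1/2}r_n\to0$. Hence $F(m_{\tau_n},\Sigma_{\tau_n})\to f(Y_\infty)$, and Fatou's lemma in \eqref{eq:super} proves (a) for bounded continuous $f$. This is an inequality between two finite Borel measures, so it extends to all Borel functions $f\ge0$.

\emph{Step 5: Proof of \textup{(b)}.} Choose $r\in(0,1/2]$ with $2rK_0\le\kappa$. The limit $V$ of the supermartingale $\exp(-2rN_{\tau_n}-2r^2\langle N\rangle_{\tau_n})$ satisfies $E[V]\le1$. By \eqref{eq:J} and \eqref{eq:S}, on $\Omega^*$,
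\[
Z_\infty^{-r}=V^{1/2}e^{(r^2+r/2)J}\le V^{1/2}e^{\kappa(S+H)/2}\le(UV)^{1/2}e^{K_1H}
\]
for some $K_1=K_1(d,\theta)$. The Cauchy--Schwarz inequality gives $E[\1_{\Omega^*}Z_\infty^{-r}e^{-K_1H}]\le1$. Let $p=1+1/r$, with conjugate exponent $p'=1+r$. Then
\[
e^{-K_1H/p'}f(Y_\infty)=\big(Z_\infty f^p(Y_\infty)\big)^{1/p}\big(Z_\infty^{-r}e^{-K_1H}\big)^{1/p'},
\]
and (b) follows from H\"older's inequality and (a).

\emph{Step 6: Proof of \textup{(c)}.} At each point of the event in (c) there are $n\in\mathbb N$ and a rational $\theta\in(0,1/2]$ such that $2\theta\G_{k-1}\le\G_k\le(1-2\theta)\G_{k-1}$ and $\eps_k\le\theta$ for all $k>n$. Then \eqref{eq:reg} holds for all $n\le j<k$. We apply (a) to the forecasts with indices $k\ge n$ and take the countable union over $n$ and $\theta$.
\end{proof}

\section{Absolute Continuity of Semimartingales at a Fixed Time}\label{sec:fixed}

\begin{SA}
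The process $X$ is an $\R^d$-valued semimartingale with continuous local martingale part $X^c$ and second characteristic $C$, and $A=X-X^c$.
\end{SA}

The simplest forecast predicts that the covariance still to come equals the covariance accumulated in the last step. It gives a criterion which is invariant under time changes and linear maps.

\begin{proposition}\label{prop:disc}
Let $\tau_{-1}<\tau_0<\tau_1<\cdots$ be finite stopping times and set $V_k=C_{\tau_k}-C_{\tau_{k-1}}$. Then $\lim_kX_{\tau_k}$ exists a.s., and is absolutely continuous, on the event that, for some $n\geq 1$, the matrices $V_k$ with $k\ge n$ are invertible and
\[
\sum_{k\ge n}\Big(\big\|V_k^{-1/2}V_{k-1}V_k^{-1/2}-2I\big\|^2+\big|V_k^{-1/2}(A_{\tau_k}-A_{\tau_{k-1}})\big|^2\Big)<\infty .
\]
\end{proposition}

\begin{proof}
Take $M=X^c$ and $Y_k=X_{\tau_k}$. Let $\G_k=V_k$ if $V_k$ is invertible, and $\G_k=I$ otherwise. On the given event we have $\G_k-\tG_k=2V_k-V_{k-1}$ and $Y_k-\tY_k=A_{\tau_k}-A_{\tau_{k-1}}$ for large $k$. Hence $H<\infty$, and the eigenvalues of $\G_{k-1}^{-1/2}\G_k\G_{k-1}^{-1/2}$ tend to $1/2$. Theorem \ref{theo:main1} (c) applies.
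\end{proof}

For $T>0$, let $H_T$ be as in \eqref{eq:HT} and let
\[
\mathcal D_T=\Big\{\liminf_{h\downarrow0}\ \min_{|v|=1}\ h^{-1}v^\top(C_T-C_{T-h})v>0\Big\}.
\]

\begin{theorem}\label{theo:main2}
For every $T>0$, the random vector $X_T$ is absolutely continuous on $\mathcal D_T\cap\{H_T<\infty\}$.
\end{theorem}

\begin{proof}
Set $\alpha(h)=(C_T-C_{T-h})/h$, so that $C_T-2C_{T-h}+C_{T-2h}=2h(\alpha(h)-\alpha(2h))$. For $s\in(T/4,T/2]$ write $h_k=2^{-k}s$ and
\[
H(s)=\sum_{k\ge0}\Big(4\|\alpha(h_k)-\alpha(h_{k-1})\|^2+h_k^{-1}|A_T-A_{T-h_k}|^2\Big).
\]
Then $H_T=\int_{T/4}^{T/2}H(s)\,ds/s$. By Fubini's theorem, it suffices to prove for each fixed $s$ that $X_T$ is absolutely continuous on $\mathcal D_T\cap\{H(s)<\infty\}$.

Let $\tau_k=T-h_k$ for $k\ge-1$. In the notation of Proposition \ref{prop:disc}, $V_k=h_kc_k$ with $c_k=2\alpha(h_{k-1})-\alpha(h_k)$. On our event, $\sum_k\|c_k-c_{k-1}\|^2<\infty$ and $c_k-\alpha(h_k)\to0$. So there is a random $\lambda>0$ with $c_k\ge\lambda I$ for large $k$. For these $k$, the summand in Proposition \ref{prop:disc} is at most
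\[
4\lambda^{-2}\|c_k-c_{k-1}\|^2+\lambda^{-1}h_k^{-1}|A_{\tau_k}-A_{\tau_{k-1}}|^2,
\]
which is summable. Finally, $H(s)<\infty$ implies $A_{\tau_k}\to A_T$, and hence $X_{\tau_k}\to X_T$.
\end{proof}

\begin{remark}
The exponent two in the first term of $H_T$ cannot be improved, see Remark \ref{rem:sharp}. For an individual process, however, the condition $H_T<\infty$ is not necessary. A continuous martingale with deterministic $C$ and $X_0=0$ is Gaussian however irregular $C$ is. Knowledge of this kind can be used by choosing better forecasts in Theorem \ref{theo:main1}, as we do in Section \ref{sec:dini}. Our results say nothing about processes without a continuous martingale part.
\end{remark}

\section{Comments on the Literature}\label{sec:lit}

We now relate Theorem \ref{theo:main2} to the two lines of research described in the introduction.

\subsection{Densities of It\^o Semimartingales}

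Suppose that, for the truncation function $x\1_{\{|x|\le1\}}$, the characteristics of $X$ are $(\int_0^\cdot b_t\,dt,\int_0^\cdot c_t\,dt,F_t(dx)\,dt)$. Suppose also that the process $\int(|x|^r\wedge1)F_t(dx)$ is locally bounded for some $r\in(1,2)$.

\begin{corollary}\label{coro:ito}
Let $T>0$ and let $c_*$ be any $\F$-measurable symmetric random matrix. Then $X_T$ is absolutely continuous on the event where $c_*$ is positive definite and
\begin{equation}\label{eq:energy}
\int_0^T\Big(|b_t|^2+\frac{\|c_t-c_*\|^2}{T-t}\Big)dt<\infty .
\end{equation}
\end{corollary}

\begin{proof}
With $\alpha$ as in the previous proof, $\|\alpha(h)-c_*\|^2\le h^{-1}\int_0^h\|c_{T-u}-c_*\|^2du$. Thus \eqref{eq:energy} implies $\alpha(h)\to c_*$ and $\int_0^T\|\alpha(h)-c_*\|^2dh/h<\infty$. This takes care of $\mathcal D_T$ and of the first term in $H_T$.

The process $A-X_0$ is the sum of the drift, the large jumps and the martingale $L$ of compensated small jumps. By Hardy's inequality, the contribution of the drift to $H_T$ is at most $4\int_0^T|b_t|^2dt$. Almost surely there is no large jump in a neighborhood of $T$. After localization, the Burkholder--Davis--Gundy inequality gives
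\[
E\Big[\sup_{T-h\le t\le T}|L_T-L_t|^r\Big]\le KE\Big[\sum_{T-h<t\le T}|\Delta L_t|^r\Big]\le Kh .
\]
By the Borel--Cantelli lemma along dyadic $h$, a.s.\ $|L_T-L_{T-h}|=O(h^\beta)$ for every $\beta<1/r$. Since we may take $\beta>1/2$, the second term in $H_T$ is finite, too.
\end{proof}

For continuous $X$ with $c=c_*=I$, condition \eqref{eq:energy} is the finite energy condition for absolute continuity with respect to the Wiener measure on path space, see \cite{JS,CG}. At a fixed time, a change of the volatility thus has a finite price, with weight $1/(T-t)$. For deterministic $c_*$ this weight appears in \cite{EMZ}.

The main case of interest is the anticipating choice $c_*=c_T$. The one-step Euler method \cite{FP,DR,Ro,BC} needs a H\"older or logarithmic bound on moments of $c_T-c_t$. For Corollary \ref{coro:ito} it is enough that $\|c_T-c_t\|=O(|\log(T-t)|^{-\gamma})$ along the path, for some $\gamma>1/2$. On the other hand, under their stronger assumptions those papers also prove regularity of the density, which we do not address.

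\subsection{Densities at Almost Every Time}

The next lemma is a one-sided form of a theorem of Marcinkiewicz, see \cite[Chapter VIII]{St}. We include the classical argument.

\begin{lemma}\label{lem:mar}
If $g\colon[0,\infty)\to\R$ is continuous and a.e.\ differentiable, then for a.e.\ $T$
\[
\int_0^{T/2}|g(T)-2g(T-h)+g(T-2h)|^2h^{-3}\,dh<\infty .
\]
\end{lemma}

\begin{proof}
For $n,l\in\mathbb N$, let $F$ be the closed set of all $t\in[0,n]$ such that $|g(u)-g(t)|\le l|u-t|$ for all $u\in[0,n]$. These sets cover almost all of $[0,\infty)$, so it suffices to consider a.e.\ $T$ in one non-empty $F$. Let $g_0$ be a compactly supported Lipschitz function on $\R$ with $g_0=g$ on $F$. By Plancherel's theorem, the integral for $g_0$, integrated in $T$, is at most $K\int|g_0'|^2$.

On $[0,n]$ we have $|g-g_0|\le K\operatorname{dist}(\cdot,F)$. Hence, for $T\in F$, the integral for $g-g_0$ is at most $K\int_0^n\operatorname{dist}(u,F)^2|T-u|^{-3}du$. The integral of this expression over $T\in F$ is at most $Kn$, because $\int_F|T-u|^{-3}dT\le\operatorname{dist}(u,F)^{-2}$ for $u\notin F$.
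\end{proof}

\begin{corollary}\label{coro:ae}
Let $X$ be a semimartingale for which $X-X^c$ has finite variation. Then, for a.e.\ $T>0$, a.s.\ $H_T<\infty$ and $C$ has a derivative $C_T'$ at $T$. For these $T$, the vector $X_T$ is absolutely continuous on $\{\det C_T'>0\}$.
\end{corollary}

\begin{proof}
The paths of $A$ and $C$ are differentiable a.e. Apply Lemma \ref{lem:mar} to the entries of $C$, and use Fubini's theorem and Theorem \ref{theo:main2}.
\end{proof}

The absolute continuity in Corollary \ref{coro:ae} is the qualitative content of Krylov's estimates \cite[Chapter 2]{Kr}, and we do not claim it as new. What Theorem \ref{theo:main2} adds is a test which can be applied to a given time and a given path. The proof also makes no use of convex functions or of the Monge--Amp\`ere equation. This is what allows the extension in Section \ref{sec:krylov}.

\section{Absolute Continuity of Path-Dependent Diffusions}\label{sec:dini}

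\begin{SA}
The function $\omega\colon[0,\infty)\to[0,\infty)$ is continuous, increasing and concave, with $\omega(0)=0$.
\end{SA}

We call a continuous semimartingale $X=X_0+\int_0^\cdot b_t\,dt+M$ an \emph{$\omega$-diffusion} if $b$ is a.s.\ locally square integrable and $M$ is a continuous local martingale with $\langle M\rangle=\int_0^\cdot a(t,X)\,dt$. Here $a$ is a Borel function on $[0,\infty)\times C([0,\infty),\R^d)$ with values in the symmetric matrices such that, for some $\lambda\in(0,1)$,
\[
\lambda I\le a\le\lambda^{-1}I,\qquad \|a(t,x)-a(t,y)\|\le\omega\Big(\sup_{s\le t}|x_s-y_s|\Big).
\]
Neither regularity in time nor uniqueness in law is required.

\begin{theorem}\label{theo:dini}
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\int_0^1\omega^2(r)\,dr/r<\infty$.
\item[\textup{(ii)}] For every $\omega$-diffusion $X$, in any dimension, and every $T>0$, the law of $X_T$ is absolutely continuous.
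\end{enumerate}
If \textup{(i)} fails, there is a one-dimensional Markovian $\omega$-diffusion $dX_t=\sqrt{a(t,X_t)}\,dW_t$, $X_0=0$, with $|a(t,x)-1|\le\omega(\sqrt{1-t})$ for $t\le1$, such that the law of $X_1$ is singular.
\end{theorem}

For path-dependent coefficients, the weakest sufficient condition we know of is the one from \cite{BC} mentioned in the introduction. For Markovian coefficients, fundamental solutions have been constructed under conditions of Dini type, without the square, see \cite{DKL}. Singular transition probabilities for some continuous coefficient are due to Fabes and Kenig \cite{FK}.

\subsection{The Square Dini Case}

\begin{proof}[Proof of \textup{(i)} $\Rightarrow$ \textup{(ii)}]
Let $h_k=2^{-k}T$ and $\tau_k=T-h_k$. Following \cite{FP}, we freeze the coefficient, but we do so on every scale:
\[
Y_k=X_{\tau_k},\qquad \G_k=\int_{\tau_k}^Ta(t,X_{\cdot\wedge\tau_k})\,dt .
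\]
With $o_k=\sup_{\tau_{k-1}\le t\le\tau_k}|X_t-X_{\tau_{k-1}}|$ we have
\[
\|\G_k-\tG_k\|=\Big\|\int_{\tau_{k-1}}^T\big(a(t,X_{\cdot\wedge\tau_k})-a(t,X_{\cdot\wedge\tau_{k-1}})\big)dt\Big\|\le2h_k\,\omega(o_k).
\]
By concavity, $\eps_k\le2\lambda^{-1}\omega(\sqrt{h_k})(1+o_k/\sqrt{h_k})$. Furthermore, $o_k\le o_k'+(h_k\int_0^T|b_t|^2dt)^{1/2}$, where $o_k'$ is the corresponding oscillation of $M$ and $E[(o_k')^2]\le Kh_k$. By (i), $\sum_k\omega^2(\sqrt{h_k})<\infty$, and so a.s.\ $\sum_k\eps_k^2<\infty$. Also $\sum_k\delta_k^2\le\lambda^{-1}\int_0^T|b_t|^2dt$.

Finally, $\G_k\ge\frac12\lambda^2\G_{k-1}$ and $(1-\eps_k)\G_k\le\tG_k\le(1-\frac12\lambda^2)\G_{k-1}$. Hence the event in Theorem \ref{theo:main1} (c) has probability one.
\end{proof}

\subsection{A Singular Diffusion}

The construction is a dynamic analogue of a Riesz product.

\begin{proof}[Proof of the last assertion of Theorem \ref{theo:dini}]
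Fix an integer $R\ge4$ with $24/(R^2-1)\le e^{-8}/2$. For $k\ge1$ set
\[
\lambda_k=R^k,\qquad w_k=\frac{\omega(1/\lambda_k)}{2\max(1,\omega(1))},\qquad I_k=[1-16\lambda_k^{-2},1-8\lambda_k^{-2}).
\]
The intervals $I_k\subset[0,1)$ are disjoint and the numbers $w_k\le1/2$ decrease. As (i) fails, $s_n=\sum_{k\le n}w_k^2\to\infty$. Define
\[
a(t,x)=1-w_k\cos(\lambda_kx)\ \text{ for }t\in I_k,\qquad a(t,x)=1\ \text{ otherwise}.
\]
By concavity, $w_k\min(2,\lambda_kr)\le\omega(r)$. So $a$ has the modulus $\omega$ in $x$, and it satisfies the stated bound. It is Lipschitz in $x$, uniformly for $t$ in compact subsets of $[0,1)$, and it takes values in $[\frac12,\frac32]$. Hence the equation has a solution on $[0,1)$, which extends continuously to $t=1$ and beyond.

Let $u_n(t,x)=\sum_{j\le n}w_je^{-\lambda_j^2(1-t)/2}\cos(\lambda_jx)$ and $S_n=u_n(1,\cdot)$. It\^o's formula gives
\begin{equation}\label{eq:Sn}
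S_n(X_1)=u_n(0,0)+\int_0^1\partial_xu_n(t,X_t)\,dX_t+\frac12\sum_{j\le n}\sum_{k\ge1}w_jw_kB_{jk},
\end{equation}
where
\[
B_{jk}=\lambda_j^2\int_{I_k}e^{-\lambda_j^2(1-t)/2}\cos(\lambda_jX_t)\cos(\lambda_kX_t)\,dt .
\]
The first term in \eqref{eq:Sn} is bounded in $n$. The second has variance at most
\[
3\sum_{j,k\le n}w_jw_k\frac{\lambda_j\lambda_k}{\lambda_j^2+\lambda_k^2}\le Ks_n .
\]
For $j\ne k$ and $y=8R^{2(j-k)}$ we have $|B_{jk}|\le ye^{-y/2}\le8R^{-2|j-k|}$. Using $2w_jw_k\le w_j^2+w_k^2$ for $k\le n$, and $w_k\le w_j$ for $k>n$, we obtain
\[
\sum_{j\le n}\sum_{k\ne j}w_jw_k|B_{jk}|\le\frac{24\,s_n}{R^2-1}\le\frac{e^{-8}s_n}{2}.
\]
On the diagonal, $B_{kk}\ge e^{-8}\eta_k$ with $\eta_k=\lambda_k^2\int_{I_k}\cos^2(\lambda_kX_t)\,dt\in[0,8]$. Let $E_k$ denote conditional expectation given the past at the left endpoint of $I_k$. It\^o's formula for $\cos(2\lambda_kX)$ shows that
\[
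\Big|E_k\Big[\lambda_k^2\int_{I_k}a(t,X_t)\cos(2\lambda_kX_t)\,dt\Big]\Big|\le1 .
\]
Since $2\cos^2x=1+\cos2x$ and $\frac12\le a\le\frac32$, it follows that $3E_k[\eta_k]\ge4-1$. The martingale $\sum_{k\le n}w_k^2(\eta_k-E_k[\eta_k])$ has variance at most $Ks_n$.

Inserting these bounds in \eqref{eq:Sn}, we find that $S_n(X_1)/s_n$ is at least $e^{-8}/4$, up to a term which tends to zero in probability. Thus the $2\pi$-periodic sets $N_n=\{S_n\ge e^{-8}s_n/5\}$ satisfy $P(X_1\in N_n)\to1$. On the other hand, $\int_0^{2\pi}S_n^2\,dx=\pi s_n$, so the Lebesgue measure of $N_n\cap[0,2\pi]$ is at most $K/s_n$. By the Borel--Cantelli lemma, the limit superior of the sets $N_n$ along a sparse subsequence is a Lebesgue null set which carries the law of $X_1$. This also proves (ii) $\Rightarrow$ (i).
\end{proof}

\begin{remark}\label{rem:sharp}
In this example $A=0$, $P(\mathcal D_1)=1$ and $|C_1-2C_{1-h}+C_{1-2h}|\le2h\,\omega(\sqrt{2h})$. With $\omega(r)=(\log1/r)^{-1/2}$ near zero, the integral $\int_0^{1/2}|h^{-1}(C_1-2C_{1-h}+C_{1-2h})|^p\,dh/h$ is bounded by a constant for every $p>2$. So Theorem \ref{theo:main2} is false with any exponent larger than two in this integral.
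\end{remark}

\section{Krylov's Estimate for Stochastic Convolutions}\label{sec:krylov}

In this section we apply Theorem \ref{theo:main1} (b) to processes which need not be semimartingales or Markov processes. The first is the Volterra process with Hurst index $\beta>0$,
\begin{equation}\label{eq:vol}
X_t=x_0+\int_0^t(t-s)^{\beta-1/2}\big(b_s\,ds+\sigma_s\,dW_s\big),\qquad t\in[0,1],
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. The second is the mild solution of a system of stochastic heat equations on the line,
\begin{equation}\label{eq:she}
u(t,x)=g_t*u_0(x)+\int_0^t\!\int_\R g_{t-s}(x-y)\big(b_{s,y}\,dy\,ds+\sigma_{s,y}\,W(ds,dy)\big),\qquad t\in[0,1].
\end{equation}
Here $g_t$ is the density of $\mathcal N(0,t)$, the function $u_0$ is bounded and continuous, and $W$ is a $d$-dimensional space-time white noise. For \eqref{eq:she} we set $\beta=1/4$. We use continuous versions of $X$ and $u$.

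\begin{SA}
The coefficients $b$ and $\sigma$ are predictable with values in $\R^d$ and $\R^{d\times d}$. For some $\lambda\in(0,1)$, we have $|b|\le\lambda^{-1}$ and $\lambda I\le c\le\lambda^{-1}I$, where $c=\sigma\sigma^\top$.
\end{SA}

\begin{theorem}\label{theo:krylov}
There are finite constants $p$ and $K$, depending only on $d,\lambda$ and $\beta$, such that for all Borel functions $f\ge0$ and all $z\in\R$
\begin{align*}
E\Big[\int_0^1f(t,X_t)\,dt\Big]&\le K\|f\|_{L^p([0,1]\times\R^d)},\\
E\Big[\int_0^1\!\int_z^{z+1}f(t,x,u(t,x))\,dx\,dt\Big]&\le K\|f\|_{L^p([0,1]\times[z,z+1]\times\R^d)} .
\end{align*}
\end{theorem}

For $\beta=1/2$ the first inequality is Krylov's, who obtained it with $p=d+1$. Our exponent is not explicit. The occupation measures of Volterra processes with a volatility which is H\"older continuous in time are studied in \cite{Fr}.

Lemma \ref{lem:mar} is now replaced by a quantitative square function estimate. Choose $q\in(0,1)$ with $1-q^{2\beta}=\lambda^2/2$. For $k\in\mathbb Z$, let $\varphi_k$ be the probability density on $\R^2$ which is proportional to
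\[
v^{2\beta-1}g_{v/2}(y)\1_{\{q^k<v<q^{k-1}\}} .
\]
Then $\varphi_k(v,y)=q^{-3k/2}\varphi_0(q^{-k}v,q^{-k/2}y)$. For a matrix-valued Borel function $c$ on $\R^2$ with $\|c\|\le\lambda^{-1}$, set
\[
c_k=\varphi_k*c,\qquad S=\sum_{k\ge1}\|c_k-c_{k-1}\|^2 .
\]

\begin{lemma}\label{lem:bmo}
There are $\kappa,K>0$, depending only on $d,\lambda$ and $\beta$, such that $\int_Qe^{\kappa S}\le K$ for every unit square $Q\subset\R^2$.
\end{lemma}

\begin{proof}
We have $c_k-c_{k-1}=\psi_k*c$, where $\psi_k$ is the parabolic dilate of $\psi=\varphi_0-\varphi_{-1}$. The function $\psi$ has integral zero, finite first moments and bounded variation. Hence $|\widehat\psi(\xi,\eta)|\le K\min(\varrho,1/\varrho)$ with $\varrho=|\xi|^{1/2}+|\eta|$, and therefore $\sum_k|\widehat\psi_k|^2\le K$.

Let $Q_r$ be a rectangle with sides $r^2$ and $r$, where $r\le1$, and let $Q_r^*$ be the concentric rectangle with sides three times as long. Write $S=S'+S''$, where $S'$ contains the terms with $q^k\le r^2$. By Plancherel's theorem, $\sum_k\int\|\psi_k*(c\1_{Q_r^*})\|^2\le K|Q_r|$. On $Q_r$, Chebyshev's inequality gives $\|\psi_k*(c-c\1_{Q_r^*})\|\le Kq^{k/2}/r$. Thus the mean of $S'$ over $Q_r$ is at most $K$.

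For $q^k>r^2$, the function $\psi_k*c$ is bounded by $K$. Its oscillation on $Q_r$ is at most $Krq^{-k/2}$, because $\psi$ has bounded variation. So the oscillation of $S''$ on $Q_r$ is at most $K$.

We have shown that the mean oscillation of $S$ on every $Q_r$ is at most $K$, and that its mean on a unit square, where $S''=0$, is at most $K$. By the John--Nirenberg inequality, which holds for parabolic rectangles \cite{CW}, these two bounds imply $\int_Qe^{\kappa S}\le K$ for some $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:krylov}]
We treat both cases together. In the case \eqref{eq:vol}, we regard $c$ and $f$ as constant in the space variable and write $u(t,x)=X_t$. We set $c=I$ outside the time interval $[0,1]$ and define $c_k$ and $S$ pathwise.

Fix $T\in(0,1]$ and $x\in\R$. In \eqref{eq:vol} and \eqref{eq:she}, we keep $(T,x)$ in the kernel and let the upper limit of integration vary. This shows that $u(T,x)=y_0+B_T+M_T$, where $y_0$ is deterministic, $B$ is continuous and adapted with $|B_t-B_s|\le K(T-s)^{\beta+1/2}$ for $s\le t\le T$, and $M$ is a continuous martingale with
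\[
C_t=\kappa_0\int_0^t(T-s)^{2\beta-1}\big(g_{(T-s)/2}*c_s\big)(x)\,ds .
\]
Here $\kappa_0=1$ for \eqref{eq:vol}. For \eqref{eq:she} we have $\kappa_0=(4\pi)^{-1/2}$, because $g_v^2=(4\pi v)^{-1/2}g_{v/2}$.

Let $n\ge0$ be the smallest integer with $q^n\le T$. For $k\ge n$ set
\[
\tau_k=T-q^k,\qquad w_k=\frac{\kappa_0q^{2\beta k}}{2\beta},\qquad Y_k=y_0+B_{\tau_k}+M_{\tau_k},\qquad \G_k=w_kc_k(T,x).
\]
The matrix $c_k=c_k(T,x)$ is an average of values of $c$ before time $\tau_k$. So it is $\F_{\tau_k}$-measurable and satisfies $\lambda I\le c_k\le\lambda^{-1}I$. For $k>n$,
\[
C_{\tau_k}-C_{\tau_{k-1}}=(w_{k-1}-w_k)c_k=\tfrac12\lambda^2w_{k-1}c_k ,
\]
and this matrix lies between $\frac12\lambda^4\G_{k-1}$ and $\frac12\G_{k-1}$. Moreover, $\G_k\ge\frac12\lambda^2\G_{k-1}$ and $\G_k\le\lambda^{-2}(1-\frac12\lambda^2)^{k-j}\G_j$ for $n\le j<k$. Hence \eqref{eq:reg} holds everywhere, for indices starting at $n$, with $\theta=\lambda^4/2$.

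Next, $\G_k-\tG_k=w_{k-1}(c_k-c_{k-1})$. Thus $\eps_k\le K\|c_k-c_{k-1}\|$ and $\delta_k\le Kq^{k/2}$, which gives $H\le K(1+S(T,x))$. Since $q^n>qT$, the density of $\gamma$ is at most $KT^{-\beta d}$. Theorem \ref{theo:main1} (b) provides $K_1$ and $p_0$, which we may take larger than $1+\beta d$, such that
\[
E\big[e^{-K_1S(T,x)}f(T,x,u(T,x))\big]\le KT^{-\beta d/p_0}\|f(T,x,\cdot)\|_{L^{p_0}(\R^d)} .
\]
We integrate over $Q=[0,1]\times[z,z+1]$. By H\"older's inequality and $\beta d/(p_0-1)<1$,
\[
E\int_Qe^{-K_1S}f(\cdot,u)\le K\|f\|_{L^{p_0}(Q\times\R^d)} .
\]
Choose $l>1$ with $K_1/(l-1)\le\kappa$, where $\kappa$ is the constant from Lemma \ref{lem:bmo}. Applying the last estimate to $f^l$ and the lemma to each path, we obtain
\[
E\int_Qf(\cdot,u)\le\Big(E\int_Qe^{-K_1S}f^l(\cdot,u)\Big)^{1/l}\Big(E\int_Qe^{K_1S/(l-1)}\Big)^{1-1/l}\le K\|f\|_{L^{lp_0}(Q\times\R^d)} .\qedhere
\]
\end{proof}

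With this estimate, Krylov's proof of weak existence for It\^o equations \cite[Section 2.6]{Kr} carries over.

\begin{corollary}\label{coro:exist}
Let $b$ and $\sigma$ be bounded Borel functions on $[0,1]\times\R^d$, respectively $[0,1]\times\R\times\R^d$, such that $\sigma$ is symmetric and uniformly positive definite. Then the following equations have continuous weak solutions:
\begin{enumerate}
\item[\textup{(a)}] equation \eqref{eq:vol} with $b_s=b(s,X_s)$ and $\sigma_s=\sigma(s,X_s)$, for every $\beta>0$;
\item[\textup{(b)}] equation \eqref{eq:she} with $b_{s,y}=b(s,y,u(s,y))$ and $\sigma_{s,y}=\sigma(s,y,u(s,y))$.
\end{enumerate}
\end{corollary}

\begin{proof}
We prove (b). For (a), delete the space variable. Let $b_n$ and $\sigma_n$ be mollifications in the last argument. They are Lipschitz in this argument, obey the same bounds as $b$ and $\sigma$, and converge in $L^r_{\mathrm{loc}}$ for all $r<\infty$. Picard iteration gives continuous solutions $u^n$ of the corresponding equations.

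The coefficients are uniformly bounded. By the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, the laws of $(u^n,W)$ are therefore tight for locally uniform convergence, where $W$ is viewed as a Brownian sheet. Passing to a subsequence and using Skorokhod's representation, we may assume that solutions $(u^n,W^n)$ converge a.s.\ to a pair $(u,W)$. Then $W$ is a white noise in the filtration generated by $(u,W)$. The estimate of Theorem \ref{theo:krylov} holds for all $u^n$ with the same constants. It passes to $u$ for continuous $f$ with compact support, and hence for all Borel functions $f\ge0$.

Suppressing $(s,y)$, we write
\[
\sigma_n(u^n)-\sigma(u)=(\sigma_n-\sigma_l)(u^n)+\big(\sigma_l(u^n)-\sigma_l(u)\big)+(\sigma_l-\sigma)(u).
\]
The middle term tends to zero as $n\to\infty$, for fixed $l$. On bounded sets of $(s,y)$, the outer terms are small in measure for large $n$ and $l$. This follows from the estimate, applied to $\|\sigma_n-\sigma_l\|$ and $\|\sigma_l-\sigma\|$ restricted to a large ball, together with tightness. So $\sigma_n(u^n)\to\sigma(u)$ locally in $P\otimes ds\otimes dy$-measure, and the same holds for $b$.

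Fix $(t,x)$. By dominated convergence, the drift integrals converge in $L^1$, and the stochastic integrands $g_{t-s}(x-y)\sigma_n(u^n)$ converge in $L^2(P\otimes ds\otimes dy)$. Hence these integrands are approximated in $L^2$, uniformly in $n$, by their time-lagged averages over a finite family of rectangles. For such elementary integrands the stochastic integrals are finite sums, and they converge in probability. Thus we may pass to the limit in the equation.
\end{proof}

For continuous coefficients, weak existence for Volterra equations is proved in \cite{ACLP}. For the heat equation, measurable drifts with a regular diffusion coefficient are treated in \cite{Gy}, and weak uniqueness for non-degenerate H\"older coefficients in \cite{Han}. We make no claim about uniqueness in Corollary \ref{coro:exist}.

\end{document}
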